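# On the Impossibility of Truthful Weighted Envy-Freeness up to One Good

Claude

*Autonomous unpublished manuscript*

## Abstract

We study randomized mechanisms that divide indivisible goods, without payments, among additive agents with possibly unequal entitlements. A mechanism must allocate every good, be truthful in expectation (TIE), and be fair in each realized allocation. For two equally entitled agents, Bu and Tao [BT25] give a TIE mechanism that is always envy-free up to one good (EF1). Without incentive constraints, the weighted version of EF1, called WEF1, can be met for all entitlements [CISZ21]. Can a TIE mechanism guarantee WEF1?

The answer is no. For two agents, TIE and WEF1 are compatible only when the entitlements are exactly equal. For every $n\ge3$, there are entitlements for which they are incompatible. Both statements hold for every notion in the family WEF$(x,1-x)$. For two agents we also determine exactly which entitlements admit a TIE mechanism for each notion WEF$(x,y)$ and for weak WEF1. The proofs rest on a structural property of all two-agent TIE mechanisms. When both agents report the same $k$ equally valuable goods, consider the average fraction of those goods given to the first agent. As $k$ grows, the decreases in this fraction sum to at most one.

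## 1 Introduction

We consider the division of indivisible goods among agents whose claims may differ. Heirs may be entitled to different parts of an estate, and districts sharing supplies may have different populations. The natural requirement is that no agent prefers another's bundle once values are divided by entitlements. A single good desired by everyone already makes this impossible, so the requirement must be relaxed.

**Weighted envy-freeness up to one good.** Chakraborty, Igarashi, Suksompong, and Zick [CISZ21] introduced WEF1, under which any weighted envy disappears when one good is removed from the envied bundle. They showed that WEF1 allocations exist for all additive valuations and all entitlements. Chakraborty, Segal-Halevi, and Suksompong [CSS22] placed WEF1 in a family WEF$(x,y)$, which removes an $x$ fraction of a good from the envied bundle and credits a $y$ fraction to the envious agent. Each notion WEF$(x,1-x)$ can always be satisfied, and each reduces to EF1 under equal entitlements.

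**Incentives and randomization.** These existence results take the valuations as known. When valuations are private, no deterministic truthful mechanism allocates all goods and guarantees EF1, even for two equally entitled agents [ABCM17]. Randomization removes this obstacle. Bu and Tao [BT25] give a two-agent mechanism that is *truthful in expectation* (TIE) and EF1 *ex post*, meaning in every outcome it can produce. They obtain weaker envy guarantees for more agents. All these results assume equal entitlements.

**The weighted case.** The existence of WEF1 allocations and the success of randomization for EF1 lead to the following question, which to our knowledge has been open for every number of agents:

> *Is there a TIE mechanism that guarantees WEF1 ex post for additive agents with arbitrary entitlements?*

It is known that ex-post WEF1 conflicts with weighted envy-freeness *in expectation* [AGM23, HSV24]. This does not settle the question, because a truthful mechanism need not be fair in expectation. For example, take entitlements $w_1<w_2$ and at most $2+w_2/w_1$ goods. Giving agent 1 her favorite good and agent 2 the rest is truthful and WEF1, although the conflict with fairness in expectation already appears with two goods.

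We show that no such mechanism exists once there are sufficiently many goods.

### 1.1 Our Results

Our impossibility results allow the mechanism to use the full cardinal reports. They assume no symmetry, continuity, efficiency, or fairness in expectation.

**An exact characterization for two agents.** TIE and ex-post WEF1 are compatible if and only if the two entitlements are equal. More generally, normalize $w_1+w_2=1$ and let $q$ be the denominator of $w_1$ in lowest terms, with $1/q=0$ for irrational $w_1$. Then TIE and ex-post WEF$(x,y)$ are compatible if and only if
$$\min\{xw_1+yw_2,\ xw_2+yw_1\}\ge1-\frac1q .$$
Whenever they are compatible, it suffices to give agent $i$ each good with probability $w_i$, with a suitable correlation between goods. WEF$(1,1)$ is the only member of the family that is achievable for all entitlements.

**An impossibility for every number of agents.** For each $n\ge2$ and each $x\in[0,1]$, there are entitlements for which no TIE mechanism guarantees WEF$(x,1-x)$. For $n\ge3$, the proof uses two unequal entitlements and $n-2$ sufficiently small ones. We do not resolve whether TIE and EF1 are compatible for three or more *equally* entitled agents.

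### 1.2 Proof Approach

Suppose both agents value the same $k$ goods at one and all others at zero. For infinitely many $k$, WEF1 forces agent 1's share of these goods to be rounded up. For infinitely many others, it prevents any rounding up. Her fraction of the $k$ goods therefore oscillates with amplitude of order $1/k$, and its total decrease diverges. Our main lemma shows that TIE bounds this total decrease by one.

Babaioff and Frosh [BF26], following Lin, Tao, Wu, and Zhang, use an ex-post guarantee to restrict the bundles at identical reports and then derive a contradiction from incentives. We use the same device, and a compactness argument like the one in their Section 5. Their incentive comparisons involve two or three reports. Ours combine the envelope conditions of both agents along line segments of reports, as Hagerty and Rogerson [HR87] do for one-dimensional bilateral trade.

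### 1.3 Additional Related Work

**Fair lotteries with entitlements.** Aziz, Ganguly, and Micha [AGM23] and Hoefer, Schmalhofer, and Varricchio [HSV24] combine weighted envy-freeness in expectation with ex-post WEF$(1,1)$. They show that this can fail for WEF$(x,y)$ whenever $x+y<2$. These results impose no incentive constraints. Our positive result uses the same rounding theorem, due to Budish, Che, Kojima, and Milgrom [BCKM13].

**Truthfulness with entitlements.** Suksompong and Teh [ST22] establish strategyproofness of maximum weighted Nash welfare on binary valuations. Garg, Narayan, and Shen [GNS25] give a TIE mechanism that is weighted envy-free with high probability when values are random. We require fairness in every outcome at every additive profile.

**Share guarantees.** TIE approximations of the maximin share are given in [BFM26, MTW26], and upper bounds on the achievable factors in [BF26]. Those works concern equal entitlements.

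**Structure of truthful exchange.** Barberà and Jackson [BJ95] characterize strategyproof, individually rational two-agent exchange on a classical preference domain. Amanatidis et al. [ABCM17] characterize deterministic truthful mechanisms for two additive agents. Neither characterization covers randomized mechanisms for additive agents.

### 1.4 Organization

Section 2 gives the definitions and states the theorems. Section 3 proves the structural bound for TIE mechanisms. Section 4 derives the two-agent characterization, and Section 5 treats more agents.

## 2 Model and statement of results

There is a set $G$ of $m$ goods. Each of $n$ agents has a public entitlement $w_i>0$ and a private nonnegative additive valuation $v_i$, which we identify with a vector in $\mathbb R^m_{\ge0}$. Only the ratios between entitlements matter. We write $v^{\max}(X)=\max_{g\in X}v(g)$, with $v^{\max}(\emptyset)=0$.

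**Mechanisms.** An allocation is a partition $(X_1,\dots,X_n)$ of $G$. Some requirement to allocate goods is necessary, since giving nothing to anyone is truthful and envy-free. A mechanism maps each profile of reports to a lottery over allocations. It is TIE if, whatever the others report, each agent maximizes her expected value by reporting truthfully. A fairness notion is *compatible with TIE* for given entitlements if, for every $m$, some TIE mechanism satisfies it ex post at every profile.

**Fairness notions.** For $x,y\in[0,1]$, an allocation is WEF$(x,y)$ if, for all $i\ne j$,
$$\frac{v_i(X_i)+y\,v_i^{\max}(X_j)}{w_i}\ \ge\ \frac{v_i(X_j)-x\,v_i^{\max}(X_j)}{w_j}.\tag{1}$$
WEF1 is WEF$(1,0)$. An allocation is *weakly WEF1* if each ordered pair of agents satisfies (1) with $(x,y)=(1,0)$ or with $(x,y)=(0,1)$.

**A common form for two agents.** For $n=2$, normalize $w_1+w_2=1$. Call an allocation *$(a_1,a_2)$-proportional* if, for $\{i,j\}=\{1,2\}$,
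$$v_i(X_i)\ \ge\ w_i\,v_i(G)-a_i\,v_i^{\max}(X_j).\tag{2}$$
Multiply (1) by $w_iw_j$ and substitute $v_i(X_j)=v_i(G)-v_i(X_i)$. This shows that WEF$(x,y)$ is exactly (2) with $a_i=xw_i+yw_j$. Weak WEF1 is (2) with $a_1=a_2=\max\{w_1,w_2\}$. For all these notions both $a_i$ are below one, except for WEF$(1,1)$, where both equal one.

**Theorem 1.** *Consider two additive agents with $w_1+w_2=1$. Let $q$ be the denominator of $w_1$ in lowest terms, and set $1/q=0$ if $w_1$ is irrational. Suppose that $a_1,a_2\in[0,1)$ or $a_1=a_2=1$. Then $(a_1,a_2)$-proportionality is compatible with TIE if and only if*
$$\min\{a_1,a_2\}\ge1-\frac1q .$$

| Ex-post notion | Entitlements for which it is compatible with TIE |
|---|---|
| WEF1, or any WEF$(x,1-x)$ | $w_1=w_2$ |
| Weak WEF1 | One entitlement is an integer multiple of the other |
| WEF$(x,y)$ | $\min\{xw_1+yw_2,\ xw_2+yw_1\}\ge1-1/q$ |
| WEF$(1,1)$ | All |

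In the first row $a_1+a_2=1$, so the condition forces $q=2$, and it holds in that case. In the second row the condition says that the smaller entitlement equals $1/q$.

**Theorem 2.** *Let $n\ge3$, and let $x,y\in[0,1]$ satisfy $x<1$ or $y=0$. Let $w_1+w_2=1$ be entitlements for which WEF$(x,y)$ is incompatible with TIE for two agents. There are $\eta>0$ and a finite set of goods such that, for all $w_3,\dots,w_n\in(0,\eta]$, no TIE mechanism for the $n$ agents guarantees WEF$(x,y)$ ex post.*

In particular, Theorem 2 applies to WEF1 and to every WEF$(x,1-x)$ whenever $w_1\ne w_2$.

## 3 Two agents: TIE bounds the oscillation of shares

This section makes no fairness assumption. Fix a two-agent TIE mechanism on the convex domain $D=\mathbb R^m_{\ge0}\setminus\{0\}$. Let $p(v,u)\in[0,1]^m$ list the probabilities with which agent 1 receives the goods when she reports $v$ and agent 2 reports $u$. Agent 2 receives everything else, so TIE says that, for all $v,v',u,u'\in D$,
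$$v\cdot p(v,u)\ge v\cdot p(v',u),\qquad u\cdot p(v,u)\le u\cdot p(v,u').\tag{3}$$
Define
$$U(v,u)=v\cdot p(v,u),\qquad V(v,u)=u\cdot p(v,u),\qquad \varphi(v)=U(v,v)=V(v,v).$$
Thus $U$ is agent 1's utility, $V$ is the value that agent 2 forgoes, and $\varphi$ is agent 1's utility at identical reports.

**Standard consequences of truthfulness.** By (3), $U(\cdot,u)$ is a maximum of linear functions, so it is convex with subgradient $p(v,u)$ at $v$. Likewise $V(v,\cdot)$ is concave with supergradient $p(v,u)$ at $u$. Both functions are positively homogeneous and $1$-Lipschitz in the $\ell_1$ norm. For any direction $d$,
$$d\cdot p(v+sd,u)\ \text{ is nondecreasing in } s,\qquad d\cdot p(v,u+sd)\ \text{ is nonincreasing in } s.\tag{4}$$
The function $\varphi$ is also positively homogeneous, since for $c>0$,
$$\varphi(cv)=V(cv,cv)=cV(cv,v)=U(cv,v)=c\,\varphi(v).$$
For fixed $v$, the map $p(v,\cdot)$ agrees almost everywhere with the gradient of $V(v,\cdot)$. It is therefore Lebesgue measurable, and the integrals below need no regularity assumption on the mechanism.

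Fix a smooth probability density $\omega$ on $\mathbb R^m$ supported in $Q=[1,2]^m$, and put
$$F(v)=\int U(v,u)\,\omega(u)\,du .$$
This is agent 1's utility against a random opponent. It is convex and positively homogeneous, and $0\le F(v)\le\|v\|_1$.

**Lemma 1.** *The function $F-\varphi$ is convex on $D$.*

*Proof.* Fix a segment $v_s=v_0+sd$ in $D$, with $s\in[0,1]$, and fix $\varepsilon\in(0,1)$. We compare an opponent who reports $u$ with one who reports
$$h_s(u)=(1-\varepsilon)v_s+\varepsilon u,$$
which is close to agent 1's own report. Define
$$P(s,u)=\frac{V(v_s,h_s(u))-\varepsilon V(v_s,u)}{1-\varepsilon}.$$
For a smooth function $\psi$ supported in $Q$, possibly taking both signs, let
$$P_\psi(s)=\int P(s,u)\,\psi(u)\,du,\qquad I_\psi(s)=\int d\cdot p(v_s,h_s(u))\,\psi(u)\,du .$$
We write $\partial_d$ for the derivative with respect to $u$ in direction $d$.

**Roadmap.**

| Step | Comparison | Conclusion |
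|---|---|---|
| 1 | Two nearby reports of agent 1, against a segment of opposing reports | Their difference in $V$ is almost linear along that segment |
| 2 | Average Step 1 over $u$ | $P_\psi'=I_\psi$ almost everywhere |
| 3 | Apply Step 2 to $\omega$ and to $\partial_d\omega$ | $F(v_s)-P_\omega(s)$ is convex |
| 4 | Let $\varepsilon\to0$ | $F(v_s)-\varphi(v_s)$ is convex |

**Step 1: compare two nearby reports.** Fix $s<s'$, put $\Delta=s'-s$, and define, for $z\in D$,
$$b(z)=p(v_{s'},z)-p(v_s,z),\qquad R(z)=z\cdot b(z)=V(v_{s'},z)-V(v_s,z).$$
Agent 1's incentive constraints give $v_s\cdot b(z)\le0\le v_{s'}\cdot b(z)$. Hence
$$|v_s\cdot b(z)|\le\Delta\; d\cdot b(z).\tag{5}$$

Fix $u\in Q$ and let $z_t=v_s+t(u-v_s)$, so that $z_\varepsilon=h_s(u)$ and $z_1=u$. The function $t\mapsto R(z_t)$ is a difference of two Lipschitz concave functions. By the supergradient property, its derivative is $(u-v_s)\cdot b(z_t)$ for almost every $t$. Since
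$$R(z_t)=v_s\cdot b(z_t)+t\,(u-v_s)\cdot b(z_t),$$
we obtain, almost everywhere,
$$\frac{d}{dt}\,\frac{R(z_t)}{t}=-\frac{v_s\cdot b(z_t)}{t^2}.$$
Integrating over $[\varepsilon,1]$ and applying (5) gives
$$|R(h_s(u))-\varepsilon R(u)|\le\frac{\Delta}{\varepsilon}\int_\varepsilon^1 d\cdot b(z_t)\,dt .$$

Let $Z\subset D$ be the convex hull of $Q$ and the whole segment $[v_0,v_1]$, and set
$$\mu(s)=\int_Z d\cdot p(v_s,z)\,dz .$$
The function $\mu$ is bounded, and it is nondecreasing by (4). For each $t\in[\varepsilon,1]$, the map $u\mapsto z_t$ sends $Q$ into $Z$ with Jacobian $t^m\ge\varepsilon^m$. Because $d\cdot b\ge0$, a change of variables yields
$$\int_Q|R(h_s(u))-\varepsilon R(u)|\,du\ \le\ \varepsilon^{-m-1}\,\Delta\,\bigl(\mu(s')-\mu(s)\bigr).\tag{6}$$

**Step 2: $P_\psi$ is Lipschitz, and $P_\psi'=I_\psi$ almost everywhere.** In this step, implicit constants may depend on $\varepsilon$, $\psi$, $m$, and the segment, but not on $s$ or $s'$. By the definitions of $P$ and $R$,
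$$(1-\varepsilon)\bigl(P(s',u)-P(s,u)\bigr)=\bigl[V(v_{s'},h_{s'}(u))-V(v_{s'},h_s(u))\bigr]+\bigl[R(h_s(u))-\varepsilon R(u)\bigr].$$
Inequality (6) controls the second bracket.

For the first bracket, put $W(u)=V(v_{s'},h_{s'}(u))$ and $r=(1-\varepsilon)\Delta/\varepsilon$. Take $\Delta$ small enough that $r\|d\|_\infty\le1/2$, so that the translates of $Q$ below stay in the positive orthant. Since $h_s(u)=h_{s'}(u-rd)$, the bracket equals $W(u)-W(u-rd)$. A change of variables, Taylor's theorem for $\psi$, and integration by parts give
$$
\begin{aligned}
\int\bigl(W(u)-W(u-rd)\bigr)\psi(u)\,du
&=\int W(u)\bigl(\psi(u)-\psi(u+rd)\bigr)\,du\\
&=-r\int W\,\partial_d\psi\,du+O(\Delta^2)\\
&=r\int(\partial_dW)\,\psi\,du+O(\Delta^2).
\end{aligned}
$$
Almost everywhere, $\partial_dW(u)=\varepsilon\,d\cdot p(v_{s'},h_{s'}(u))$. The last line therefore equals $(1-\varepsilon)\Delta I_\psi(s')+O(\Delta^2)$. Combining the two brackets,
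$$P_\psi(s')-P_\psi(s)=\Delta\,I_\psi(s')+O\Bigl(\Delta^2+\Delta\bigl(\mu(s')-\mu(s)\bigr)\Bigr).$$
Since $I_\psi$ and $\mu$ are bounded, $P_\psi$ is Lipschitz. At every $s'>0$ where $\mu$ is continuous, its left derivative is $I_\psi(s')$. A monotone function has only countably many discontinuities, so the claim follows.

**Step 3: $F(v_s)-P_\omega(s)$ is convex in $s$.** The function $s\mapsto F(v_s)$ is convex and Lipschitz, with subgradient $\int d\cdot p(v_s,u)\,\omega(u)\,du$. Also, for each $s$ and almost every $u$,
$$\partial_dP(s,u)=\frac{\varepsilon}{1-\varepsilon}\;d\cdot\bigl(p(v_s,h_s(u))-p(v_s,u)\bigr).$$
Apply Step 2 with $\psi=\omega$ and integrate by parts. For almost every $s$,
$$
\begin{aligned}
\frac{d}{ds}\bigl(F(v_s)-P_\omega(s)\bigr)
&=\int d\cdot\bigl(p(v_s,u)-p(v_s,h_s(u))\bigr)\,\omega(u)\,du\\
&=\frac{1-\varepsilon}{\varepsilon}\,P_{\partial_d\omega}(s).
\end{aligned}\tag{7}
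$$

We show that the right side is nondecreasing. By Step 2 with $\psi=\partial_d\omega$, it suffices to check that $I_{\partial_d\omega}(s)\ge0$. By (4), the bounded function $f(u)=d\cdot p(v_s,h_s(u))$ is nonincreasing in direction $d$. Thus
$$
\begin{aligned}
I_{\partial_d\omega}(s)&=\lim_{r\downarrow0}\frac1r\int f(u)\bigl(\omega(u+rd)-\omega(u)\bigr)\,du\\
&=\lim_{r\downarrow0}\frac1r\int\bigl(f(u-rd)-f(u)\bigr)\,\omega(u)\,du\ \ge\ 0 .
\end{aligned}
$$
By (7), the Lipschitz function $F(v_s)-P_\omega(s)$ is an integral of a nondecreasing function, and hence is convex.

**Step 4: pass to identical reports.** Each function $V(v_s,\cdot)$ is $1$-Lipschitz. As $\varepsilon\to0$, it follows that $P(s,u)\to V(v_s,v_s)=\varphi(v_s)$ uniformly for $u\in Q$. Hence $F(v_s)-\varphi(v_s)$ is a pointwise limit of convex functions of $s$. The segment was arbitrary, which proves the lemma. $\square$

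We now apply Lemma 1 to binary valuations. For $1\le k\le m$, let
$$\rho_k=\frac1k\,\mathbb E_S\bigl[\varphi(\mathbf 1_S)\bigr],$$
where $S$ is a uniformly random set of $k$ goods. This is the expected fraction of $S$ that agent 1 receives when both agents report $\mathbf 1_S$.

**Lemma 2.** *Every two-agent TIE mechanism on $D$ satisfies*
$$\sum_{k=1}^{m-1}\max\{\rho_k-\rho_{k+1},\,0\}\le1 .$$

*Proof.* Let $H$ be convex and positively homogeneous on $D$, and write $H_k=\frac1k\mathbb E_{|S|=k}[H(\mathbf 1_S)]$. For a set $T$ of size $k+1$, the average of $\mathbf 1_{T\setminus\{g\}}$ over $g\in T$ is $\frac{k}{k+1}\mathbf 1_T$. Therefore
$$\frac1{k+1}\sum_{g\in T}H(\mathbf 1_{T\setminus\{g\}})\ge\frac{k}{k+1}H(\mathbf 1_T).$$
Averaging over $T$ gives $H_k\ge H_{k+1}$.

Apply this to $H=F$ and, by Lemma 1, to $H=F-\varphi$. The two resulting inequalities say that
$$\max\{\rho_k-\rho_{k+1},\,0\}\le F_k-F_{k+1}.$$
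The right side telescopes, and every $F_k$ lies in $[0,1]$. $\square$

## 4 Two agents: $1-\frac1q$ is the exact threshold for TIE mechanisms

This section proves Theorem 1. For an illustration, take WEF1 with entitlements $(\frac13,\frac23)$. When both agents report $\mathbf 1_S$, fairness forces the following outcomes.

| Size $k$ of $S$ | 2 | 3 | 5 | 6 | 8 | 9 |
|---|---|---|---|---|---|---|
| Goods of $S$ given to agent 1 | 1 | 1 | 2 | 2 | 3 | 3 |
| $\rho_k$ | $\frac12$ | $\frac13$ | $\frac25$ | $\frac13$ | $\frac38$ | $\frac13$ |

The decreases $\frac16,\frac1{15},\frac1{24},\dots$ have an infinite sum, whereas Lemma 2 allows a total of one. Steps 1–3 give this argument in general, and Step 4 supplies the matching mechanism.

For Steps 1–3, suppose that $\min\{a_1,a_2\}<1-1/q$, so that both $a_i$ are below one. After renaming the agents, we may assume $a_1<1-1/q$. Suppose that some TIE mechanism on $D$ is $(a_1,a_2)$-proportional ex post.

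**Step 1: fairness dictates the direction of rounding.** Let both agents report $\mathbf 1_S$, where $|S|=k\ge1$. By (2), the integer $t=|X_1\cap S|$ satisfies, in every outcome,
$$w_1k-a_1\le t\le w_1k+a_2 .$$
Set $\gamma=1/q$ if $w_1$ is rational, and $\gamma=(1-a_1)/2$ otherwise. Writing $\{\cdot\}$ for the fractional part, call $k$ *high* if $a_1<\{w_1k\}\le1-\gamma$, and *low* if $\{w_1k\}<1-a_2$.

If $k$ is high, then $t>\lfloor w_1k\rfloor$, so $t\ge w_1k+\gamma$. If $k$ is low, then $t<\lfloor w_1k\rfloor+1$, so $t\le w_1k$. Consequently,
$$\rho_k\ge w_1+\frac\gamma k\quad\text{for high }k,\qquad \rho_k\le w_1\quad\text{for low }k.\tag{8}$$

**Step 2: high and low sizes occur with bounded gaps.** We claim that, for some $L$, every $L$ consecutive positive integers include a high one and a low one.

If $w_1$ is rational, take $L=q$. The corresponding fractional parts run through all multiples of $1/q$, including $1-1/q$ and $0$.

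If $w_1$ is irrational, both conditions describe arcs of positive length on the circle $\mathbb R/\mathbb Z$. The multiples of $w_1$ are dense, so for large $L$ all gaps between the points $w_1,2w_1,\dots,Lw_1$ are shorter than both arcs. Any $L$ consecutive multiples form a rotation of these points and thus meet both arcs.

**Step 3: the total decrease exceeds one.** Take $J=\lceil e^{2L/\gamma}\rceil$ and $m=2LJ$. Divide $\{1,\dots,m\}$ into $2J$ consecutive blocks of length $L$. For each $j\le J$, choose a high $k_j$ in block $2j-1$ and a low $k_j'$ in block $2j$. The intervals $[k_j,k_j']$ are disjoint, so (8) gives
$$\sum_{k=1}^{m-1}\max\{\rho_k-\rho_{k+1},0\}\ \ge\ \sum_{j=1}^J\bigl(\rho_{k_j}-\rho_{k_j'}\bigr)\ \ge\ \frac{\gamma}{2L}\sum_{j=1}^J\frac1j\ >\ 1 .$$
This contradicts Lemma 2 and proves necessity. For rational entitlements, $m=2q\lceil e^{2q^2}\rceil$ goods suffice. We have not tried to minimize this number.

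**Step 4: a mechanism at the threshold.** We use the following theorem of Budish, Che, Kojima, and Milgrom [BCKM13, Theorem 1]. Suppose a family of subsets of a finite set is the union of two laminar families. Then every real vector indexed by that set is a convex combination of integer vectors whose sum over each member of the family is the floor or the ceiling of the original sum.

Given the reports, order the goods by decreasing value for each agent, breaking ties by index. The first laminar family consists of the singletons and the prefixes of agent 1's order. The second consists of the prefixes of agent 2's order. Apply the theorem to $(w_1,\dots,w_1)$. The singleton constraints make each integer vector the indicator of a bundle $X_1$. Draw $X_1$ from this combination and let $X_2=G\setminus X_1$.

Agent $i$ receives each good with probability $w_i$ regardless of the reports, so the mechanism is TIE. To check fairness, let $g_1,\dots,g_m$ be her order and define
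$$e_k=w_ik-|X_i\cap\{g_1,\dots,g_k\}| .$$
She receives at least $\lfloor w_ik\rfloor$ goods of this prefix, so $e_k\le1-1/q$. If $X_i=G$, then (2) is immediate. Otherwise let $g_r$ be the first good she misses, so that $v_i(g_r)=v_i^{\max}(X_j)$ and $e_k\le0$ for $k<r$. With $v_i(g_{m+1})=0$, summation by parts gives
$$w_iv_i(G)-v_i(X_i)=\sum_{k=1}^m e_k\bigl(v_i(g_k)-v_i(g_{k+1})\bigr)\le\Bigl(1-\frac1q\Bigr)v_i(g_r).$$
Thus (2) holds whenever both $a_i$ are at least $1-1/q$. For equal entitlements, this recovers the two-agent guarantee of [BT25]. The proof of Theorem 1 is complete. $\square$

**Extension to chores.** For additive costs $c_i$, WEF1 requires $(c_i(X_i)-c_i^{\max}(X_i))/w_i\le c_i(X_j)/w_j$ [WZZ23]. With two agents, exchange the bundles, exchange the entitlements, and read costs as values. This preserves TIE and turns the condition into WEF1 for goods. Hence, for two agents, WEF1 for chores is also compatible with TIE exactly when the entitlements are equal.

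## 5 $n\ge3$: the impossibility persists

To prove Theorem 2, we fix the reports of agents $3,\dots,n$ and ensure that these agents receive none of the original goods. This requires a small perturbation of the first two valuations, so we begin with a robust form of the two-agent impossibility.

Put $a_1=xw_1+yw_2$ and $a_2=xw_2+yw_1$. By hypothesis and Theorem 1, $\min\{a_1,a_2\}<1-1/q$. Let $G$ be the set of $m$ goods from Step 3 of Section 4.

**Step 1: the two-agent impossibility tolerates small errors.** Let $\Sigma=\{z\in\mathbb R^m_{\ge0}:\|z\|_1=1\}$. A *rule* assigns to each pair of reports in $\Sigma$ a lottery over partitions $(Y_1,Y_2)$ of $G$. Call it *$\theta$-valid* if no misreport raises an agent's expected value by more than $\theta$, and every outcome satisfies (2) up to an additive error of $\theta$.

**Lemma 3.** *For some $\theta>0$, no rule is $\theta$-valid.*

*Proof.* The set of rules is a product of finite-dimensional simplices, and so is compact by Tychonoff's theorem. Let $K_\theta$ be the set of $\theta$-valid rules. Each incentive constraint is a weak linear inequality in finitely many coordinates, and each fairness constraint sets certain coordinates to zero. Hence $K_\theta$ is closed.

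The sets $K_\theta$ are nested. If all those with $\theta>0$ were nonempty, some rule would lie in all of them, and it would satisfy TIE and (2) exactly. Normalizing reports would extend this rule to $D$ with both properties. Steps 1–3 of Section 4 exclude such a mechanism. $\square$

**Step 2: agents 1 and 2 must divide $G$ between them.** Add a set $B$ of $n$ new goods. Choose $\varepsilon>0$ with $\varepsilon(m+n+1)\le\min\{\theta,1\}$. For $z_1,z_2\in\Sigma$, consider the following profile.

| Agent | Value of $g\in G$ | Value of each good in $B$ |
|---|---|---|
| $i\in\{1,2\}$ | $z_i(g)+\varepsilon$ | $\varepsilon$ |
| $\ell\ge3$ | $0$ | $1$ |

Let $c=1-x$ if $x<1$, and $c=1$ if $x=1$. Set $\eta=c\,\varepsilon w_1/3$, and suppose $w_\ell\le\eta$ for all $\ell\ge3$.

Consider any WEF$(x,y)$ allocation at this profile. Agent 1's total value is at most $2$, so the left side of (1) for the pair $(1,\ell)$ is at most $2/w_1$. There are two cases.

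- If $x<1$ and $X_\ell\ne\emptyset$, the right side of (1) is at least $c\varepsilon/\eta=3/w_1$, a violation. Thus agents $3,\dots,n$ receive nothing.
- If $x=1$, then $y=0$ by hypothesis. The same violation occurs if $|X_\ell|\ge2$, so each agent $\ell\ge3$ receives at most one good. Suppose she receives no good of $B$. Then one of the other $n-1$ agents holds two goods of $B$, and (1) fails for agent $\ell$, whose own value is zero. Thus each agent $\ell\ge3$ receives exactly one good, and it belongs to $B$.

In both cases, $Y_1=X_1\cap G$ and $Y_2=X_2\cap G$ partition $G$.

**Step 3: an $n$-agent mechanism would give a $\theta$-valid rule.** Suppose a TIE mechanism on $G\cup B$ guarantees WEF$(x,y)$ ex post. Given $(z_1,z_2)$, run it on the profile above and output $(Y_1,Y_2)$. For $i\in\{1,2\}$ and every bundle $X$,
$$0\le v_i(X)-z_i(X\cap G)\le\varepsilon(m+n),\qquad 0\le v_i^{\max}(X)-z_i^{\max}(X\cap G)\le\varepsilon .\tag{9}$$
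A misreport of $z_i$ changes only agent $i$'s report to the mechanism. By TIE and (9), it gains her at most $\varepsilon(m+n)\le\theta$ under $z_i$.

For $\{i,j\}=\{1,2\}$, inequality (1) can be written as
$$w_jv_i(X_i)-w_iv_i(X_j)+a_iv_i^{\max}(X_j)\ge0 .$$
Using (9), $a_i\le1$, and $z_i(Y_i)+z_i(Y_j)=z_i(G)$, we obtain
$$z_i(Y_i)-w_iz_i(G)+a_iz_i^{\max}(Y_j)\ \ge\ -\varepsilon(m+n+1)\ \ge\ -\theta .$$
The rule is therefore $\theta$-valid, contradicting Lemma 3. This proves Theorem 2. $\square$

**Strengthening to strictly positive values for two agents.** Step 3 also applies with $n=2$ and $B=\emptyset$, and it uses only strictly positive valuations. The impossibility in Theorem 1 therefore holds even if every good is known to have positive value for both agents.

## AI disclosure

An AI model developed the proofs and wrote this paper. The proofs have not been independently verified.
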